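# The exact price of stability of separable cost sharing in networks with delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $k$ agents chooses a path in a network whose edges have shareable costs and agent-specific delays. A designer who knows the network decides how each edge's cost is divided among its users. We show that the best price of stability she can guarantee in directed networks is exactly
$$G_k=\frac12\sum_{j\ge0}\Big(1-(1-2^{-j})^k\Big)=\tfrac12\log_2k+O(1).$$
The previously known bounds were $3/2$ and the harmonic number $H_k$. The upper bound comes from a polynomial-time procedure that turns any path profile into an equilibrium. It also holds without delays, where it improves the upper bound in an open problem of Chen, Roughgarden and Valiant. In undirected networks with delays, the optimal price of stability is $\Theta(\log k)$. With arbitrary strategy sets, it is exactly $H_k$.

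**Keywords:** Cost sharing, network design, price of stability, separable protocols

## 1. Introduction

When independent agents build a common network, the rule for dividing its cost determines which network gets built. The standard rule splits the cost of every edge equally among its users. With $k$ agents, it admits a Nash equilibrium costing at most $H_k=1+\frac12+\dots+\frac1k$ times the optimum, and this bound is tight (Anshelevich et al., 2008).

Chen, Roughgarden and Valiant (2010) asked how much better a designer can do by tailoring the rule to the network. The rule must remain *separable*: each edge is paid for exactly by its users, in shares that respond only to who those users are. For directed networks, they placed the best achievable price of stability between $3/2$ (for large $k$) and $H_k$. Harks, Huber and Surek (2017) highlight this gap as an open problem. Harks et al. (2021) add agent-specific delays to the model. They solve the design problem for matroids and for a class of series-parallel graphs, leaving the same gap for general networks.

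We close the gap in the model with delays, for every $k$. Theorem 1 shows that any path profile can be turned into an equilibrium of a separable protocol at a loss of at most the factor $G_k$. Here $G_2=4/3$, $G_3=11/7$, and $G_k/H_k\to1/(2\ln2)\approx0.72$. Theorem 2 shows that no smaller factor is possible in directed networks. Theorem 3 gives a logarithmic lower bound in undirected networks.

Both lower bounds use delays, though only to restrict access to edges. In the special case of fixed costs without delays, we improve the upper bound for every $k\ge2$ but do not determine the exact value.

Table 1 illustrates the obstacle to efficiency. Four shared edges, each of cost $2$, form a $2\times2$ array. Agent 1 can use both rows, pay a fee $2-\varepsilon$ to use just one, or pay $5-2\varepsilon$ to avoid the array. Agent 2 has the same options for columns. An agent then accepts charges below $4$ for the whole array and below $3$ for half of it. No use of the array can be financed, so the agents spend almost $10$ instead of $8$.

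| Use by the two agents | all, all | all, half | half, half | all, none | half, none |
|---|---|---|---|---|---|
| Cost of shared edges in use | 8 | 8 | 6 | 8 | 4 |
| Revenue is strictly below | 8 | 7 | 6 | 4 | 3 |

*Table 1: A network in which sharing unravels.*

The worst case repeats this halving indefinitely. It cannot be refined into smaller steps, because an agent who refuses to pay much for her path must have a cheap chain of detours covering it. She can take every other detour at once, shedding half of the path for half of the chain's price. Theorem 4 confirms that this property of paths is the source of the gain: with arbitrary strategy sets, no separable protocol improves on $H_k$.

*Related literature.* Most work on protocol design concerns *uniform* protocols, which may not depend on the network. Chen et al. (2010) and Gopalakrishnan, Marden and Wierman (2014) characterize such protocols under the requirement that equilibria exist. The bound $H_k$ is optimal among them in directed networks, also for submodular costs (Klimm and Schmand, 2015; see also Roughgarden and Schrijvers, 2016). For tailored protocols, von Falkenhausen and Harks (2013) and Harks and von Falkenhausen (2014) obtain tight logarithmic bounds for resource selection and facility location. Their costs depend on load, whereas our lower bounds need only fixed costs.

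For undirected networks without delays, a recent preprint bounds the price of stability of equal sharing by $O((\log\log k)^2)$ (arXiv:2612.09624). By Theorem 3, no protocol achieves such a bound once delays are present.

We borrow two tools. The linear description of equilibrium payments is that of Harks, Huber and Surek (2017). Splitting a chain of detours into its odd and even members is the idea behind the $(\frac12\log_2m+1)$-approximation of Roch, Savard and Marcotte (2005) for pricing $m$ toll arcs against one traveler. What we add is a way to synchronize such splits across many agents, and a replacement for Rosenthal's (1973) potential that accounts for them exactly.

*Outline.* Section 2 sets up the model. Section 3 develops the upper bound and Section 4 the lower bounds. Section 5 treats two generalizations, and Section 6 concludes. All proofs are in the appendices.

## 2. Model

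We first describe networks and protocols, and then reduce protocol design to a question about payments.

### 2.1 Primitives

There is a set of **agents** $N=\{1,\dots,k\}$ and a finite graph $(V,E)$, directed or undirected. Agent $i$ chooses a simple path $P_i$ from $s_i$ to $t_i$, and we assume that one exists. Edge $e$ has a **cost** $c_e\ge0$, incurred once if anybody uses it. Agent $i$ also bears a **delay** $d_{ie}\ge0$ whenever she uses $e$.

For a **profile** $P=(P_1,\dots,P_k)$, let $N_e(P)$ be the set of users of $e$. The total cost is
$$C(P)=\sum_{e:\,N_e(P)\neq\emptyset}c_e+\sum_{i\in N}\sum_{e\in P_i}d_{ie},$$
and $\mathrm{OPT}$ is its minimum. Zero delays give the model of Chen et al. (2010).

### 2.2 Cost-sharing protocols

**Definition 1.** A **separable protocol** specifies, for each edge $e$ and nonempty $S\subseteq N$, shares $\xi_{ie}(S)\ge0$ for $i\in S$ with $\sum_{i\in S}\xi_{ie}(S)=c_e$.

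The designer may use the graph, terminals, costs and delays in choosing the shares.

### 2.3 The induced game and enforceability

Under a protocol, agent $i$ minimizes $\sum_{e\in P_i}\big(\xi_{ie}(N_e(P))+d_{ie}\big)$. A profile is **enforceable** if it is a pure Nash equilibrium under some separable protocol.

**Definition 2.** The **optimal price of stability** of a class of instances is the least $\rho$ such that every instance in the class has an enforceable profile of cost at most $\rho\cdot\mathrm{OPT}$.

The strongest available threat is to charge a deviating agent the full cost of every edge she joins. This gives the following known criterion.

**Proposition 1 (Enforceability).** *A profile $P$ is enforceable if and only if there are payments $p_{ie}\ge0$, for $e\in P_i$, such that*

1. *$\sum_{i\in N_e(P)}p_{ie}\ge c_e$ for every used edge $e$, and*
2. *each $P_i$ is a shortest path when $e$ has length $d_{ie}+p_{ie}$ for $e\in P_i$ and $d_{ie}+c_e$ otherwise.*

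## 3. Enforcing cheap networks

We start from an arbitrary profile and modify it for as long as it cannot be financed. A potential function controls the resulting increase in cost.

### 3.1 The halving potential

Let $G_0=0$, and for $n\ge1$ let
$$G_n=\frac12\sum_{j\ge0}\Big(1-(1-2^{-j})^n\Big).$$
If each remaining user of an edge leaves with probability $1/2$ in every round, then $2G_n$ is the expected number of rounds until all $n$ users have left.

**Proposition 2 (Halving).** *The sequence $G_n$ is increasing and concave, with $G_1=1$. For $n\ge1$ and $B\sim\mathrm{Bin}(n,1/2)$,*
$$G_n-\mathbb E\,G_B=\frac12\qquad\text{and}\qquad\frac{H_n}{2\ln2}\le G_n\le\frac{H_n}{2\ln2}+\frac12.$$
*Moreover, $G_n<H_n$ for $n\ge2$.*

| $k$ | 2 | 3 | 4 | 10 | 100 | 1000 |
|---|---|---|---|---|---|---|
| $G_k$ | 1.33 | 1.57 | 1.75 | 2.36 | 3.99 | 5.65 |
| $H_k$ | 1.50 | 1.83 | 2.08 | 2.93 | 5.19 | 7.49 |

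*Table 2: The guarantee $G_k$ compared with that of equal sharing.*

A **state** consists of a profile $P$ and a set $S_e\subseteq N_e(P)$ of **members** for each edge. The members finance the edge jointly, while every other user is provisionally charged its full cost. Accordingly, let $\ell_{ie}=d_{ie}$ if $i\in S_e$ and $\ell_{ie}=d_{ie}+c_e$ otherwise. Writing $\ell_i(\cdot)$ for the total length of a path, define
$$\Phi(P,S)=\sum_{e\in E}c_e\,G_{|S_e|}+\sum_{i\in N}\ell_i(P_i).$$
Every used edge has a member or a user charged in full. As $G_1=1$, this gives $C(P)\le\Phi(P,S)$.

### 3.2 Detours and layers

The central step is that a failure to finance the network always lets us lower the potential.

**Proposition 3 (Descent).** *Consider a state in which each $P_i$ is an $\ell_i$-shortest path. Then there are payments as in Proposition 1, or there is a state with strictly smaller potential and strictly fewer memberships. For rational data, one of the two can be found in polynomial time.*

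To see the idea, suppose that each agent has a chain of detours covering her shared edges, and that these chains together are cheaper than the shared edges. Let each agent toss a coin between her odd and her even detours. In expectation, the agents spend half of the price of the chains. Each edge loses each member with probability at least $1/2$, which by Proposition 2 releases at least half of its cost from the potential.

In general, linear programming duality supplies only a weighted collection of detours, covering some edges more heavily than others. The proof peels this collection into layers of chains. An agent whose detours overlap on an edge may stop covering it earlier than the other members do. We show that her higher probability of leaving in the early layers makes up for this.

### 3.3 Polynomial-time computation

Memberships are never restored, so the descent is short.

**Theorem 1 (Upper bound).** *For every profile $P^0$ in a directed or undirected network, there is an enforceable profile $P$ with*
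$$C(P)\le\sum_{e\in E}c_e\,G_{|N_e(P^0)|}+\sum_{i\in N}\sum_{e\in P_i^0}d_{ie}\le G_k\,C(P^0).$$
*For rational data, $P$ and a protocol enforcing it can be computed from $P^0$ in polynomial time.*

Any $\alpha$-approximation algorithm for the network design problem therefore yields a protocol together with an equilibrium of cost at most $\alpha G_k\cdot\mathrm{OPT}$. Under equal sharing, finding any pure equilibrium is PLS-hard (Syrgkanis, 2010).

## 4. Limits to enforcement

The lower bounds extend Table 1 to $k$ dimensions. Partition $[0,1]$ into finitely many intervals, called **cells**. Create one **shared edge** for every $k$-tuple of cells, with cost equal to the product of their lengths. The total cost of the shared edges is $1$.

We say that agent $i$ *uses a cell* if she uses all shared edges having that cell as their $i$th coordinate. If each agent $i$ uses cells of total length $z_i$, and no other shared edges, then the shared edges in use cost
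$$1-\prod_{i\in N}(1-z_i).\tag{1}$$
This does not depend on which cells are chosen, so the designer gains nothing by coordinating those choices. Define
$$w(z)=\frac{1-(1-z)^k}{k}.$$

**Proposition 4 (Unraveling).** *Let $0<\varepsilon<1$. If the shared edges in use are fully paid for and each agent $i$ contributes at most $(1-\varepsilon)w(z_i)$ to them, then $z_i=0$ for all $i$.*

In both networks below, the shared edges are vertex-disjoint and have no delays. All agents have the same source $s$ and sink $t$. Every other edge is **private** to one agent, meaning that it has delay $0$ for her and delay $k$ for everyone else.

### 4.1 Directed networks

We string each agent's cells along a private line, which she can enter and leave at a fee. The fees let her halve the stretch she uses, again and again, at prices that keep her willingness to pay just below $w$.

**Theorem 2 (Exact price of stability).** *For every $k$, the optimal price of stability in directed networks with delays and $k$ agents is $G_k$.*

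### 4.2 Undirected networks

In an undirected network, an agent can combine overlapping detours by walking backwards between them. We accommodate this third option by splitting each stretch into three parts, with the middle one traversed in reverse.

**Theorem 3 (Undirected networks).** *For $k\ge3$, the optimal price of stability in undirected networks with delays and $k$ agents is at most $G_k$ and at least*
$$\frac12\Big(1-\frac1{\ln k}\Big)\log_{1+\sqrt2}\frac{k}{1+\ln\ln k}.$$
*In particular, it is $\Theta(\log k)$.*

The leading terms of the two bounds are about $0.57\ln k$ and $0.72\ln k$.

## 5. Discussion

We consider two generalizations. The first changes the answer and the second does not.

### 5.1 Arbitrary strategy sets

In the general model of Harks et al. (2021), $E$ is a set of resources and each agent chooses from an arbitrary family of subsets of $E$. An agent may then be able to drop any one small piece of her strategy cheaply, without being able to drop many pieces at the same unit price.

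**Theorem 4.** *With arbitrary strategy sets and $k$ agents, the optimal price of stability is $H_k$, with or without delays.*

In the worst case over this larger class, knowledge of the instance gives the designer no advantage over equal sharing.

### 5.2 Submodular costs

Suppose instead that edge $e$ costs $c_e(S)$ when used by $S$, where $c_e$ is nondecreasing and submodular with $c_e(\emptyset)=0$. Shares must now sum to $c_e(S)$. This covers economies of scale as well as agents with different service requirements.

**Theorem 5.** *In directed networks with submodular costs and $k$ agents, the optimal price of stability is $G_k$, with or without delays.*

## 6. Concluding remarks

Tailored separable protocols achieve exactly $G_k$ in directed networks with delays and exactly $H_k$ with arbitrary strategy sets. The difference arises because detours along a path can be combined. We leave open the leading constant for undirected networks with delays, and the exact value for fixed costs when all agents have equal access to all edges.

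## Appendix A. Proofs

### Proposition 1 (Enforceability)

*Proof.* Suppose that $P$ is an equilibrium, and let $p$ be its cost shares. A deviating agent pays the same share on every edge she keeps, since its set of users is unchanged. On each new edge she pays at most $c_e$. The length of any alternative path is thus at least her cost after deviating to it, which is at least the length of $P_i$.

Conversely, take payments satisfying both conditions, and reduce them until they sum to exactly $c_e$ on each used edge. Shortening edges of $P_i$ keeps $P_i$ shortest. Use these payments as the shares for $N_e(P)$. For a set $N_e(P)\cup\{i\}$ with $i\notin N_e(P)$, charge everything to $i$. For all other sets, share equally. Each agent's cost for any path now equals its length in condition 2, so $P$ is an equilibrium. ∎

### Proposition 2 (Halving)

*Proof.* Let $q_j=1-2^{-j}$ and $0^0=1$. Each sequence $n\mapsto1-q_j^n$ is nondecreasing and concave, and it is strictly increasing for $j\ge1$. Direct summation gives $G_1=1$ and $G_2=4/3$.

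Since $\mathbb E\,q_j^B=\big(\frac{1+q_j}{2}\big)^n=q_{j+1}^n$,
$$\mathbb E\,G_B=\frac12\sum_{j\ge1}(1-q_j^n)=G_n-\frac12.$$

The bounds follow from a standard integral comparison (see Eisenberg, 2008). The function $\tau\mapsto1-(1-2^{-\tau})^n$ decreases from $1$, and its integral over $[0,\infty)$ is
$$\frac1{\ln2}\int_0^1\frac{1-(1-z)^n}{z}\,dz=\frac{H_n}{\ln2}.$$
Hence $H_n/\ln2\le2G_n\le H_n/\ln2+1$. This implies $G_n<H_n$ whenever $H_n\ge1.8$, that is, for $n\ge3$. Finally, $G_2=4/3<3/2$. ∎

### Two lemmas

A **segment** of a path is a nonempty set of consecutive edges. The first lemma arranges weighted segments in layers.

**Lemma 1 (Layers).** *Let the segments $I$ of a path have weights $x_I\ge0$. There are families of segments $\mathcal C(\tau)$, for $\tau\ge0$, that change finitely often and are eventually empty, such that*

1. *each $I$ belongs to $\mathcal C(\tau)$ for total time $x_I$;*
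2. *each $\mathcal C(\tau)$ splits into two possibly empty subfamilies, each consisting of pairwise disjoint segments;*
3. *the set of edges covered by $\mathcal C(\tau)$ is nonincreasing in $\tau$.*

*Proof.* Among the segments with positive remaining weight, choose an inclusion-minimal subfamily with the same union. Use it as $\mathcal C(\tau)$, reducing its weights at unit speed, until one of them reaches zero. Then repeat. There are at most as many rounds as segments, and properties 1 and 3 are immediate.

In a minimal family, no segment contains another. We can therefore list it as $I_1,I_2,\dots$ with both first and last edges strictly increasing. If $I_r$ and $I_{r+2}$ had a common edge, their union would contain $I_{r+1}$, contradicting minimality. The odd and the even segments thus give property 2. ∎

The second lemma compares uneven departures from an edge with repeated fair coin tosses. Let $f$ be a nondecreasing submodular function on the subsets of a finite set $S$. For $\pi\in[0,1]^S$, let $R_\pi$ omit each $i\in S$ independently with probability $\pi_i$, and put
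$$D(\pi)=f(S)-\mathbb E\,f(R_\pi).$$

**Lemma 2 (Early departures).** *Let $y\ge0$. For each $i\in S$, let $\pi_i:[0,\infty)\to\{0,\frac12,1\}$ be a step function that is positive exactly on a bounded interval $[0,u_i)$ and satisfies $\int\pi_i\ge y/2$. Then*
$$\int_0^\infty D(\pi(\tau))\,d\tau\ge y\,D\big(\tfrac12,\dots,\tfrac12\big).$$

*Proof.* The function $D$ is affine in each coordinate, and $D(0)=0$. Its partial derivative
$$\partial_iD(\pi)=\mathbb E\big[f(R_\pi\cup\{i\})-f(R_\pi\setminus\{i\})\big]$$
is nonnegative. By submodularity, it is nondecreasing in the other coordinates.

Number the agents so that $u_1\ge u_2\ge\cdots$. Let $h$ equal $1/2$ on $[0,y)$ and $0$ elsewhere. Replace $\pi_1,\pi_2,\dots$ by $h$, one at a time and in this order. The final integral is $yD(\frac12,\dots,\frac12)$, so it suffices to show that no replacement increases the integral.

Replacing $\pi_i$ lowers the integral by $\int(\pi_i-h)g$. Here $g(\tau)\ge0$ is $\partial_iD$ evaluated with the earlier coordinates at $h(\tau)$ and each later coordinate $j$ at $\pi_j(\tau)$. If $u_i\ge y$, then $\pi_i\ge h$ everywhere and we are done.

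Otherwise, let $g_0\ge0$ be the value of $\partial_iD$ with the earlier coordinates at $1/2$ and the later ones at $0$.

- On $[0,u_i)$, we have $\pi_i\ge h$ and $g\ge g_0$.
- On $[u_i,y)$, all later functions vanish, so $g=g_0$.
- On $[y,\infty)$, we have $\pi_i=h=0$.

Therefore $\int(\pi_i-h)g\ge g_0\int(\pi_i-h)\ge0$. ∎

### Proposition 3 (Descent)

*Proof.* For a segment $I$ of $P_i$, its **detour** is an $\ell_i$-shortest path from the first to the last vertex of $I$ among those using no edge of $P_i$. Let $\mathcal I_i$ be the set of segments that have a detour. For $I\in\mathcal I_i$, let $\delta_{iI}$ be the length of the detour minus $\ell_i(I)$. Since $P_i$ is shortest, $\delta_{iI}\ge0$.

Consider the following system in variables $p_{ie}\ge0$, one for each membership $i\in S_e$:
$$\sum_{i\in S_e}p_{ie}\ge c_e\quad(S_e\ne\emptyset),\qquad\sum_{e\in I:\,i\in S_e}p_{ie}\le\delta_{iI}\quad(i\in N,\ I\in\mathcal I_i).\tag{2}$$

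**Part I: The system is feasible.** Extend a solution by setting $p_{ie}=c_e$ for users who are not members. Condition 1 of Proposition 1 holds. For condition 2, use the lengths defined there, and let $a(v)$ be the length of $P_i$ from $s_i$ to its vertex $v$.

Cut any alternative path at its visits to vertices of $P_i$. We claim that each piece, say from $u$ to $v$, has length at least $a(v)-a(u)$. This is clear if $v$ precedes $u$ on $P_i$, or if the piece is an edge of $P_i$. Otherwise, the piece uses no edge of $P_i$, so it is at least as long as the detour of the segment from $u$ to $v$. By (2), that detour has length at least $a(v)-a(u)$. Summing over the pieces shows that $P_i$ is shortest.

**Part II: The system is infeasible.** By Farkas' lemma, there are $x_{iI}\ge0$ and $y_e\ge0$, with $y_e=0$ when $S_e=\emptyset$, such that
$$\sum_{I\in\mathcal I_i:\,e\in I}x_{iI}\ge y_e\quad(i\in S_e),\qquad\sum_{i,I}x_{iI}\delta_{iI}<\sum_ey_ec_e.\tag{3}$$

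Suppose that each agent $i$ selects a family $\mathcal M_i\subseteq\mathcal I_i$ of pairwise disjoint segments. She replaces them by their detours, shortens the resulting walk to a simple path, and gives up her membership of all edges she no longer uses. She gains no memberships.

Let $S'_e$ consist of the members of $e$ whose selected segments do not contain $e$. The new set of members is contained in $S'_e$. Agent $i$'s new path has length at most $\ell_i(P_i)+\sum_{I\in\mathcal M_i}\delta_{iI}$. The potential therefore changes by at most
$$\Delta=\sum_i\sum_{I\in\mathcal M_i}\delta_{iI}-\sum_ec_e\big(G_{|S_e|}-G_{|S'_e|}\big).\tag{4}$$

Apply Lemma 1 to each agent's weights $x_{iI}$, obtaining families $\mathcal C_i(\tau)$. For a fixed $\tau$, let each agent independently choose $\mathcal M_i$ to be one of the two subfamilies of $\mathcal C_i(\tau)$, with equal probability. Then $\mathcal M_i$ covers $e$ with probability
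$$\pi_{ie}(\tau)=\tfrac12\,\big|\{I\in\mathcal C_i(\tau):e\in I\}\big|\in\{0,\tfrac12,1\}.$$
By Lemma 1, this function is positive exactly on an initial interval. By (3), its integral is at least $y_e/2$ for every $i\in S_e$.

For $S_e\neq\emptyset$, the function $f(T)=G_{|T|}$ on subsets of $S_e$ is nondecreasing and submodular, and it has $D(\frac12,\dots,\frac12)=\frac12$ by Proposition 2. Lemma 2 gives
$$\int_0^\infty\mathbb E_\tau\big[G_{|S_e|}-G_{|S'_e|}\big]\,d\tau\ge\frac{y_e}{2}.$$
Consequently,
$$\int_0^\infty\mathbb E_\tau[\Delta]\,d\tau\le\frac12\sum_{i,I}x_{iI}\delta_{iI}-\frac12\sum_ey_ec_e<0.$$
Some $\tau$ and some selection thus have $\Delta<0$. As all $\delta_{iI}$ are nonnegative, (4) shows that at least one membership is lost.

**Part III: Computation.** System (2) has polynomial size, so linear programming returns either a solution or a certificate (3). The layers change polynomially often. The numbers
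$$G_n=\frac12\sum_{r=1}^n\binom nr\frac{(-1)^{r+1}}{1-2^{-r}}$$
are rationals of polynomial length. Each $|S'_e|$ is a sum of independent Bernoulli variables, whose distribution can be computed by dynamic programming. We can thus find $\tau$ with $\mathbb E_\tau[\Delta]<0$. We then fix the agents' choices one at a time, keeping the conditional expectation negative. ∎

### Theorem 1 (Upper bound)

*Proof.* Start from $P^0$ with $S_e=N_e(P^0)$. The initial potential is the middle expression in the theorem.

In each round, first move every agent to an $\ell_i$-shortest path and cancel her memberships off that path. This does not increase $\Phi$. Her path remains shortest, since only edges off it become longer. Then apply Proposition 3, and stop if it returns payments.

Every other round removes a membership, so there are at most $1+\sum_i|P_i^0|$ rounds. The final profile is enforced by the protocol constructed for Proposition 1. Its cost is at most its potential, which is at most the initial potential. ∎

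### Proposition 4 (Unraveling)

*Proof.* By the inequality of arithmetic and geometric means,
$$\sum_iw(z_i)=1-\frac1k\sum_i(1-z_i)^k\le1-\prod_i(1-z_i).$$
The cost (1) is therefore at most $1-\varepsilon$ times itself. It must be zero, and so must every $z_i$. ∎

### Theorem 2 (Exact price of stability)

*Proof.* The upper bound is Theorem 1. For the lower bound, fix $0<\varepsilon<1$ and an integer $L\ge1$.

**Part I: The network.** Take $m=2^L$ cells of equal length, numbered $0,\dots,m-1$. Write cell numbers in binary as $a=\sum_{l=1}^La_l2^{L-l}$, and set
$$\gamma_l=\frac{1-\varepsilon}{2}\,w(2^{1-l}),\qquad\alpha(a)=\sum_l\gamma_la_l,\qquad\beta(b)=\sum_l\gamma_l(1-b_l),\qquad\Gamma=\sum_l\gamma_l.$$
For each agent $i$ and cell $a$, add vertices $\mathrm{in}_{ia}$ and $\mathrm{out}_{ia}$. Agent $i$ has the following private edges:

- zero-cost edges joining all shared edges with $i$th coordinate $a$, in any order, into one directed path from $\mathrm{in}_{ia}$ to $\mathrm{out}_{ia}$;
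- a zero-cost edge from $\mathrm{out}_{ia}$ to $\mathrm{in}_{i,a+1}$, for $a<m-1$;
- an entry edge from $s$ to $\mathrm{in}_{ia}$ of cost $\alpha(a)$;
- an exit edge from $\mathrm{out}_{ib}$ to $t$ of cost $\beta(b)$;
- a bypass from $s$ to $t$ of cost $\Gamma$.

If she avoids the private edges of others, she takes either her bypass or a **route** $[a,b]$ with $a\le b$. This route uses cells $a,\dots,b$ and has private cost $\alpha(a)+\beta(b)$. Everyone can take $[0,m-1]$ at no private cost, so $\mathrm{OPT}\le1$.

A profile in which someone uses another agent's private edge costs at least $k\ge G_k$. Consider any other enforceable profile. Each agent then pays for her private edges alone.

**Part II: Willingness to pay.** We claim that an agent on $[a,b]$ pays at most $(1-\varepsilon)w(z)$ for shared edges, where $z=(b-a+1)/m$. If $a=b$, her private cost already equals the cost $\Gamma$ of the bypass, so she pays nothing more.

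Let $a<b$, and let $r$ be the first digit in which they differ, so that $a_r=0$ and $b_r=1$. Let $\mu$ consist of their common first $r-1$ digits, followed by a one and then zeros. The two parts $[a,\mu-1]$ and $[\mu,b]$ of the route have lengths
$$z'=2^{-r}-\sum_{l>r}a_l2^{-l},\qquad z''=2^{-r}-\sum_{l>r}(1-b_l)2^{-l}.$$
The agent could switch to $[\mu,b]$, keeping her shares there. Her payment for the first part is therefore at most
$$\alpha(\mu)-\alpha(a)=\frac{1-\varepsilon}{2}\Big(w(2^{1-r})-\sum_{l>r}a_l\,w(2^{1-l})\Big)\le\frac{1-\varepsilon}{2}\,w(2z').$$
The inequality holds because $w$ is concave on $[0,1]$ with $w(0)=0$, and hence subadditive.

Likewise, the option $[a,\mu-1]$ bounds her payment for the second part by
$$\beta(\mu-1)-\beta(b)=\gamma_r-\sum_{l>r}\gamma_l(1-b_l)\le\frac{1-\varepsilon}{2}\,w(2z'').$$
By concavity, the sum of the two bounds is at most $(1-\varepsilon)w(z'+z'')$, as claimed.

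**Part III: Conclusion.** By Proposition 4, every agent takes her bypass. The profile costs
$$k\Gamma=\frac{1-\varepsilon}{2}\sum_{j=0}^{L-1}\Big(1-(1-2^{-j})^k\Big),$$
which tends to $G_k$ as $L\to\infty$ and $\varepsilon\to0$. ∎

### Theorem 3 (Undirected networks)

*Proof.* The upper bound is Theorem 1. Let $\theta=\sqrt2-1$, so that $2\theta+\theta^2=1$. Put $\eta=1/\ln k$ and $\gamma=(1-\eta)/(2k)$, and choose $L$ with $\theta^L\le1/k$.

**Part I: The network.** We build a ternary tree of subintervals of $[0,1]$, of depth $L$. Each interval is written $(u,v)$, where $u$ is an *entry point*, $v$ is an *exit point*, and either may be the larger. The root is $(0,1)$, with fees $\alpha(0)=\beta(1)=0$.

To split $(u,v)$, create an exit point $v'=u+\theta(v-u)$ and an entry point $u'=v-\theta(v-u)$, with fees
$$\beta(v')=\beta(v)+\gamma,\qquad\alpha(u')=\alpha(u)+\gamma.$$
The points occur in the order $u,v',u',v$, and the children are $(u,v')$, $(u',v')$ and $(u',v)$. Their relative lengths are $\theta,\theta^2,\theta$. Their total fees exceed the parent's by $\gamma,2\gamma,\gamma$. By induction:

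- (a) A tree interval with total fee $F$ has length $\theta^{F/\gamma}$. Leaves have $F\ge L\gamma$.
- (b) Every entry point strictly inside a tree interval $(u,v)$ has fee at least $\alpha(u)+\gamma$. Every exit point strictly inside it has fee at least $\beta(v)+\gamma$.

Use the leaves as cells. Each agent has her own vertex for every cell endpoint. Zero-cost private edges join the shared edges of each of her cells into an undirected path between that cell's endpoints. Further private edges join $s$ to her entry points, and her exit points to $t$, at the stated fees. She also has a private bypass of cost $L\gamma$.

As before, $\mathrm{OPT}\le1$, and we need only consider enforceable profiles in which nobody uses another agent's private edge. An agent then takes the bypass or a route $(a,b)$, consisting of the cells between an entry point $a$ and an exit point $b$.

**Part II: Willingness to pay.** Call a route *reducible* if it properly contains a route with no larger total fee. We claim that every irreducible route $(a,b)$ is a tree interval.

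Let $(u,v)$ be a deepest tree interval containing it, and suppose that $(a,b)\neq(u,v)$. Then $(u,v)$ is not a leaf, and $u'$ or $v'$ lies strictly between $a$ and $b$.

- If $u'$ does and $a\ne u$, then $(u',b)$ is a reduction by (b).
- If $v'$ does and $b\ne v$, then $(a,v')$ is a reduction by (b).
- If $u'$ does and $a=u$, then $v'$ does too and $b\ne v$, so the second case applies.
- If $v'$ does and $b=v$, then $u'$ does too and $a\ne u$, so the first case applies.

This proves the claim.

Reduce agent $i$'s equilibrium route repeatedly until reaching a tree interval $J_i$. Switching to $J_i$ cannot be profitable. Hence $J_i$ has the same fee as her route and carries all her payments for shared edges.

If $J_i$ is a leaf, these payments are zero by (a) and the bypass. Otherwise, she can switch to either outer child for an extra fee $\gamma$. Every cell of $J_i$ is dropped by at least one of these two switches, so she pays at most $2\gamma$ for shared edges.

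**Part III: Conclusion.** Total payments for shared edges are at most $2k\gamma=1-\eta$. Let $z_i$ be the length of $J_i$. By (1), $\prod_i(1-z_i)\ge\eta$, and so $\sum_iz_i\le\ln(1/\eta)$, where $i$ ranges over the agents not on the bypass.

For agents on the bypass, set $z_i=\theta^L\le1/k$. Then $\sum_{i\in N}z_i\le1+\ln\ln k$, and every agent has private cost $\gamma\log_{1/\theta}(1/z_i)$. By Jensen's inequality, these costs sum to at least
$$k\gamma\,\log_{1/\theta}\frac{k}{1+\ln\ln k}.$$
Since $1/\theta=1+\sqrt2$, this is the stated bound. ∎

## Appendix B. Proofs for the generalizations

### Theorem 4 (Arbitrary strategy sets)

*Proof.* Under equal sharing, the sum of $\sum_ec_eH_{|N_e(P)|}$ and the total delay is an exact potential (Rosenthal, 1973). It lies between $C(P)$ and $H_kC(P)$, so its minimizer is an equilibrium of cost at most $H_k\cdot\mathrm{OPT}$.

For the lower bound, take the shared resources of Section 4 with $m$ equal cells and no delays. Agent $i$ may use any set of $r\in\{0,\dots,m\}$ cells, together with a resource that belongs to her alone, is specific to $r$, and costs
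$$g(r)=(1-\varepsilon)\sum_{j=r+1}^m\frac{w(j/m)}{j}.$$
As $g(m)=0$, we have $\mathrm{OPT}\le1$.

An agent using $r\ge1$ cells can drop any one of them at an extra cost of $(1-\varepsilon)w(r/m)/r$. In equilibrium, she therefore pays at most $(1-\varepsilon)w(r/m)$ for shared resources. By Proposition 4, all agents choose $r=0$. The total cost is
$$k\,g(0)=(1-\varepsilon)\sum_{j=1}^m\frac{1-(1-j/m)^k}{j}.$$
As $m\to\infty$, this Riemann sum tends to $(1-\varepsilon)\int_0^1\frac{1-(1-z)^k}{z}\,dz=(1-\varepsilon)H_k$. Now let $\varepsilon\to0$. ∎

### Theorem 5 (Submodular costs)

*Proof.* Let $S^{(j)}$ retain each element of $S$ independently with probability $2^{-j}$, and define
$$f_e(S)=\frac12\sum_{j\ge0}\mathbb E\,c_e\big(S^{(j)}\big).$$
Splitting $S$ at random into $2^j$ classes and using subadditivity gives $\mathbb E\,c_e(S^{(j)})\ge2^{-j}c_e(S)$. Monotonicity gives $\mathbb E\,c_e(S^{(j)})\le\Pr[S^{(j)}\ne\emptyset]\,c_e(S)$. Hence
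$$c_e(S)\le f_e(S)\le G_{|S|}\,c_e(S).$$
The function $f_e$ is a nonnegative combination of the functions $S\mapsto c_e(S\cap R)$ for $R\subseteq N$, so it is nondecreasing and submodular. Telescoping gives
$$f_e(S)-\mathbb E\,f_e\big(S^{(1)}\big)=\tfrac12c_e(S).\tag{5}$$

Repeat the proof of Theorem 1 with three changes. Non-members have length $\ell_{ie}=d_{ie}+c_e(\{i\})$. The potential uses $f_e(S_e)$ in place of $c_eG_{|S_e|}$. In (2), the members must raise $c_e(S_e)$. By subadditivity, we still have $C\le\Phi$.

If (2) is feasible, charge each non-member user $c_e(\{i\})$. By subadditivity, the payments on $e$ then sum to at least $c_e(N_e(P))$, and they can be reduced to equality. A deviating newcomer is charged $c_e(N_e(P)\cup\{i\})\ge c_e(\{i\})$. Part I of the proof of Proposition 3 thus shows that $P$ is an equilibrium.

If (2) is infeasible, Part II applies with $f_e$ in Lemma 2 and with (5) in place of Proposition 2. This proves the upper bound.

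For the lower bound, remove the delays from the network of Theorem 2. Give each private edge of agent $i$ the cost function $S\mapsto\max_{j\in S}\kappa_j$, where $\kappa_i$ is its original cost and $\kappa_j=k$ for $j\ne i$. This function is nondecreasing and submodular. A profile in which someone uses another agent's private edge again costs at least $k\ge G_k$. For all other profiles, the proof of Theorem 2 applies unchanged. ∎
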